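\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\title[A short proof of the boundary remainder]{A short proof of the boundary remainder estimate for planar spectral partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $S_m(\Omega)$ be the least sum of first Dirichlet eigenvalues over partitions of a planar domain $\Omega$ into $m$ connected open cells. Cen recently bounded the distance from $|\Omega|S_m(\Omega)/m^2$ to its limit by the area of a boundary tube of width comparable to $m^{-1/2}$. We give a short proof of a stronger inequality, which has an explicit absolute constant and holds for every $m\ge1$. The proof cuts a dilate of $\Omega$ out of one nearly optimal packing of a large square, and obtains the prescribed cell count from the intermediate value theorem. We also give short proofs of Cen's results on the optimality of the rates. In particular, the lower bound of order $m^{-1/2}$ on the square follows from one explicit deformation, without existence, regularity, or compactness theory for optimal partitions.
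\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $\Omega\subset\R^2$ is nonempty, bounded, open, and connected, $|E|$ is the area of $E$, and $\lambda_1(D)$ is the lowest Dirichlet eigenvalue of $D$. An \emph{$m$-partition} of $\Omega$ is a family of $m$ disjoint nonempty connected open subsets that cover almost all of $\Omega$. Put
\[
 S_m(\Omega)=\inf\Bigl\{\sum_{i=1}^m\lambda_1(D_i):(D_i)\text{ is an $m$-partition of }\Omega\Bigr\}.
\]
Then $S_m(r\Omega)=r^{-2}S_m(\Omega)$. Since $\lambda_1(D)\ge\pi/|D|$ by the Faber--Krahn inequality, we also have
\begin{equation}\label{eq:FK}
 |\Omega|S_m(\Omega)\ge\pi m^2.
\end{equation}
With $Q=(0,1)^2$ and $Q_L=LQ$, the leading constant and the remainder are
\[
 c_*=\inf_{n\ge1}\frac{S_n(Q)}{n^2}\in[\pi,2\pi^2],\qquad
 \delta_m(\Omega)=\frac{|\Omega|S_m(\Omega)}{m^2}-c_*.
\]

Caffarelli and Lin \cite{CL} conjectured that the normalized energy converges as $m\to\infty$. Geng and Lin \cite{GL} proved this for smooth domains, with a limit independent of the domain. Cen \cite{Cen} then estimated $\delta_m(\Omega)$ for every $\Omega$ with $|\partial\Omega|=0$, and showed by examples that the resulting rates are optimal for smooth, Lipschitz, and H\"older boundaries. That paper is the closest to this one, and our purpose is to simplify its proofs. For the related problem with the maximum of the eigenvalues in place of their sum, a recent preprint of Zhang \cite{Zhang} identifies the limit with the hexagonal value. We do not need the value of $c_*$.

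\subsection{The remainder estimate and its optimality}
Let
\[
 V_U(t)=\bigl|\{x\in\R^2:\dist(x,\partial U)<t\}\bigr|.
\]

\begin{theorem}[Boundary-tube remainder for every $m$]\label{thm:main}
Suppose that $|\partial\Omega|=0$, and set $\eta_m=|\Omega|^{-1}V_\Omega\bigl(\sqrt{|\Omega|/m}\bigr)$. For every integer $m\ge1$,
\begin{equation}\label{eq:main}
 \left|\frac{m^2}{|\Omega|S_m(\Omega)}-\frac1{c_*}\right|\le20\,\eta_m.
\end{equation}
In particular, $|\delta_m(\Omega)|\le40c_*^2\eta_m$ whenever $\eta_m\le1/(40c_*)$.
\end{theorem}

Because $\partial\Omega$ is a compact null set, $\eta_m\to0$. Hence, for all large $m$,
\[
 |\delta_m(\Omega)|\le C_\Omega V_\Omega(K_\Omega m^{-1/2}),\qquad
 C_\Omega=40c_*^2/|\Omega|,\quad K_\Omega=|\Omega|^{1/2}.
\]
This contains the main theorem of Cen \cite[Theorem~1.1]{Cen}, which has unspecified constants and a further term $C_\Omega m^{-1/2}$ on the right.

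The next three statements are the remaining principal results of that paper \cite[Corollary~1.2 and Theorems~1.3--1.5]{Cen}. The boundary classes are recalled in Definition~\ref{def:charts}.

\begin{corollary}[Graph boundaries]\label{cor:rates}
Let $0<\alpha<1$. The remainder $\delta_m(\Omega)$ is $O(m^{-1/2})$ if $\partial\Omega$ is Lipschitz, $O(m^{-\alpha/2})$ if $\partial\Omega$ is $C^{0,\alpha}$, and $o(m^{-\alpha/2})$ if $\partial\Omega$ is little $C^{0,\alpha}$.
\end{corollary}

\begin{theorem}[The square and a smooth domain]\label{thm:square}
For $\Omega=Q$, and also for some fixed $C^\infty$ domain $\Omega$, the quantity $\sqrt m\,\delta_m(\Omega)$ lies between two positive constants for all large $m$.
\end{theorem}

\begin{theorem}[H\"older examples]\label{thm:holder}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Some $\Omega$ with $C^{0,\alpha}$ boundary has $0<\limsup_m m^{\alpha/2}\delta_m(\Omega)<\infty$.
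\item[(b)] Given positive numbers $\varepsilon_m\to0$, some $\Omega$ with little $C^{0,\alpha}$ boundary has $\limsup_m\varepsilon_m^{-1}m^{\alpha/2}\delta_m(\Omega)=+\infty$.
\end{enumerate}
In both cases $\Omega$ is a Jordan domain, equals the interior of its closure, and lies on one side of the graph in each boundary chart.
\end{theorem}

\subsection{Elements of the proofs}
A \emph{packing} in a bounded open set $U$ is a finite, possibly empty, family of disjoint nonempty open subsets of $U$. Its cells need not be connected or cover $U$. Define
\[
 P(U)=\sup\Bigl\{\sum_i\bigl(1-\lambda_1(D_i)\bigr):(D_i)\text{ is a packing in }U\Bigr\},
 \qquad p=\frac1{4c_*}.
\]
Up to sign and scaling, $P$ is the auxiliary energy of \cite{Cen}. It equals $p|U|$ up to a boundary error, but it leaves the number of cells free. The main difficulty in Theorem~\ref{thm:main} is to produce exactly $m$ cells with the same error. Cen first does this for the square, by placing two templates in rectangles of different sizes. In a general domain, the count discrepancy is then estimated and repaired inside a reserved square.

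Our argument has no discrepancy to repair. Fix a nearly optimal packing of a very large square. Cutting and pasting shows that \emph{every} window $U$ receives the share $p|U|$ of its value, up to $4V_U(1)$. Count each cell fractionally, by the mass of its eigenfunction in the window. This count is continuous under dilation, so it equals $m$ for some window $r\Omega$. The $m$ best cells in that window give the upper bound for $S_m(\Omega)$. The same cutting argument gives the lower bound, so the periodically perforated domains of \cite{Cen} are not needed either.

Several ingredients are borrowed. Square replication and the standard localization identity \eqref{eq:IMS} are used in \cite{GL}. Completion of packings, weighting of cut cells by their mass, and averaging over translations all occur in \cite{Cen}. So does a uniform bound for the eigenfunctions, which serves there only for the optimality results. Deducing equidistribution of energy from a cut-and-paste comparison is familiar in other variational problems \cite{ACO,PRN}, and the selection of the best cells is the bathtub principle \cite[Theorem~1.14]{LL}. The new step is to combine equidistribution with a continuous cell count.

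For Theorem~\ref{thm:square}, we show that the eigenfunctions have little energy near many points of the bottom edge of a large square. Denting the edge at these points removes area cheaply. We deform the top edge by a randomly shifted, mean-zero copy of the same profile, which on average costs nothing to first order. The new domain tiles the plane, so P\'olya's argument \cite{Polya} bounds its value by $p$ times its reduced area. The idea of combining a slide with a normal deformation is from \cite[Lemma~6.4]{Cen}, where it is applied to a limit of exact minimizers after a regularity theory has been built for that limit. Here it applies directly to arbitrary packings. The smooth and H\"older examples follow the plan of \cite[Sections~6--8]{Cen}, with shorter verifications. Multiscale examples of this kind go back to Netrusov and Safarov \cite{NS}.

The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:model} and~\ref{sec:tube}. Sections~\ref{sec:rates}--\ref{sec:holder} treat the other three statements. No result of \cite{Cen} or \cite{GL} is assumed.

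\section{Packings and the universal constant}\label{sec:model}

The function $P$ is nonnegative, monotone, and translation invariant. Taking unions of packings gives
\begin{equation}\label{eq:super}
 P(U)+P(U')\le P(W)\qquad\text{if $U,U'\subset W$ are disjoint}.
\end{equation}
Partitions are packings, so
\begin{equation}\label{eq:trivial}
 m-S_m(\Omega)\le P(\Omega).
\end{equation}

\subsection{From packings to partitions}
The following statement is \cite[Lemma~2.1]{Cen}. We prove it by coloring squares.

\begin{lemma}[Completion]\label{lem:completion}
Every packing $(U_i)_{i=1}^m$ in $\Omega$, $m\ge1$, satisfies $S_m(\Omega)\le\sum_i\lambda_1(U_i)$. In particular, $S_m(\Omega)$ is finite.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$, and take a test function in $C_c^\infty(U_i)$ with Rayleigh quotient below $\lambda_1(U_i)+\varepsilon$. Its restriction to some component of $U_i$ has the same property. Thus there is a connected open set $O_i\Subset U_i$ with $\lambda_1(O_i)<\lambda_1(U_i)+\varepsilon$.

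Subdivide a Whitney decomposition to write $\Omega$ as a locally finite union of closed squares with disjoint interiors, none of which meets two of the $O_i$. Call two squares neighbors if they share a segment. This graph is connected, because paths in $\Omega$ can avoid the discrete set of corners. Give color $i$ to the squares meeting $O_i$. By induction on the graph distance to these initial squares, give every other square the color of a neighbor one step closer.

Let $D_i$ be the interior of the union of the squares of color $i$. The sets $D_i$ are disjoint, contain $O_i$, and cover $\Omega$ apart from edges. Each open square of color $i$ is joined to $O_i$ inside $D_i$ through a chain of neighbors. These open squares are dense in $D_i$, so $D_i$ is connected. Therefore $S_m(\Omega)\le\sum_i\lambda_1(D_i)\le\sum_i\lambda_1(U_i)+m\varepsilon$.
\end{proof}

\subsection{Large squares}
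\begin{lemma}[Bulk value]\label{lem:bulk}
$P(Q_L)/L^2\to p$ as $L\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:completion}, a packing in $Q_L$ with $n$ cells has value at most $n-c_*n^2/L^2\le pL^2$. Conversely, fix $n\ge1$ and let $d^2=2S_n(Q)/n$. Then $P(Q_d)\ge n/2$ by \eqref{eq:trivial}, and $P(Q_L)\ge\lfloor L/d\rfloor^2n/2$ by \eqref{eq:super}. Hence $\liminf P(Q_L)/L^2\ge n^2/(4S_n(Q))$. The supremum of the right side over $n$ is $p$.
\end{proof}

\subsection{Bounded densities}
By a \emph{ground state} of a bounded open set we mean a nonnegative first Dirichlet eigenfunction of unit $L^2$ norm, set equal to zero outside. A bound of the following type is classical \cite[Example~2.1.8]{Davies}.

\begin{lemma}[Uniform bound]\label{lem:sup}
If $u$ is a ground state of $D$ and $\lambda_1(D)\le1$, then $u^2\le1/\pi$.
\end{lemma}
\begin{proof}
Let $g=2(1-\Delta)^{-1}u\ge0$, with the resolvent taken on $\R^2$. The function $\psi=(u-g)_+$ lies between $0$ and $u$, so it belongs to $H_0^1(D)$. Testing the equations for $u$ and $g$ with $\psi$ and subtracting gives $\|\psi\|_{H^1}^2=(\lambda_1(D)-1)\int u\psi\le0$. Thus $u\le g$. By Fourier inversion and the Cauchy--Schwarz inequality, $g\le\pi^{-1}\|(1+|\xi|^2)^{-1}\|_2=\pi^{-1/2}$.
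\end{proof}

Call a packing $(D_i)$ \emph{reduced} if $\lambda_i:=\lambda_1(D_i)\le1$ for all $i$. Reduced packings suffice in the definition of $P$. For such a packing, choose ground states $u_i$ and put
\[
 \rho=\sum_iu_i^2,\qquad w=\sum_i(1-\lambda_i)u_i^2.
\]
The value of the packing is $\int w$. Since the cells are disjoint, Lemma~\ref{lem:sup} gives
\begin{equation}\label{eq:density}
 0\le w\le\rho\le\tfrac12.
\end{equation}
In particular, $P(U)\le|U|/2$ is finite.

\section{Windows and prescribed cell counts}\label{sec:tube}

\subsection{Cutting out a window}
Given a reduced packing and a nonempty open set $U\ne\R^2$, define a cutoff and a fractional cell count by
\[
 \chi_U=\min\{1,\dist(\cdot,\R^2\setminus U)\},\qquad M(U)=\int\chi_U^2\,\rho.
\]

\begin{lemma}[Cutting]\label{lem:cut}
For a reduced packing in a bounded open set $W$,
\begin{equation}\label{eq:cut}
 \int_Uw-V_U(1)\le\min\{P(U\cap W),\,M(U)\}.
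\end{equation}
If $U$ is bounded and connected, and $M(U)$ is a positive integer $m$, then
\begin{equation}\label{eq:cut-m}
 \int_Uw-V_U(1)\le m-S_m(U).
\end{equation}
\end{lemma}
\begin{proof}
For any bounded Lipschitz function $\chi$, the test function $\chi^2u_i$ in the equation for $u_i$ gives
\begin{equation}\label{eq:IMS}
 \int|\nabla(\chi u_i)|^2=\int\bigl(\lambda_i\chi^2+|\nabla\chi|^2\bigr)u_i^2.
\end{equation}
Take $\chi=\chi_U$ and $a_i=\int\chi^2u_i^2$. Then $0\le a_i\le1$ and $\sum_ia_i=M(U)$. Keep only the indices with $a_i>0$, and put $\mu_i=\lambda_1(D_i\cap U)$. The function $\chi u_i$ belongs to $H_0^1(D_i\cap U)$, being a limit of functions $(\chi-t)_+\varphi$ with $t>0$ and $\varphi\in C_c^\infty(D_i)$. So $a_i\mu_i$ is at most the quantity in \eqref{eq:IMS}, and
\begin{equation}\label{eq:weighted}
 \sum_ia_i(1-\mu_i)\ge\int\chi^2w-\int|\nabla\chi|^2\rho\ge\int_Uw-V_U(1).
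\end{equation}
The last step uses \eqref{eq:density}: both $\mathbf1_U-\chi^2$ and $|\nabla\chi|^2$ are at most one and vanish almost everywhere outside the unit tube around $\partial U$.

The left side of \eqref{eq:weighted} is at most $\sum_i(1-\mu_i)_+\le P(U\cap W)$, and it is also at most $M(U)$. This proves \eqref{eq:cut}. If $M(U)=m$, at least $m$ indices were kept. Order them so that $\mu_1\le\mu_2\le\cdots$. Then
\[
 \sum_ia_i\mu_i-\sum_{i\le m}\mu_i=\sum_i\bigl(a_i-\mathbf1_{\{i\le m\}}\bigr)(\mu_i-\mu_m)\ge0,
\]
because every term is nonnegative. Lemma~\ref{lem:completion} now gives $\sum_ia_i\mu_i\ge S_m(U)$, and \eqref{eq:cut-m} follows from \eqref{eq:weighted}.
\end{proof}

\subsection{Equidistribution in a large square}
For each $L$, fix a reduced packing in $Q_L$ whose density $w_L$ satisfies $\int w_L\ge P(Q_L)-1$.

\begin{proposition}[Every window has the bulk value]\label{prop:window}
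Let $U$ be nonempty, bounded, and open, with $|\partial U|=0$. Then
\begin{equation}\label{eq:P-tube}
 \bigl|P(U)-p|U|\bigr|\le2V_U(1).
\end{equation}
Moreover, whenever $U\subset Q_L$,
\begin{equation}\label{eq:window}
 \Bigl|\int_Uw_L-p|U|\Bigr|\le4V_U(1).
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $U\subset Q_L$. Apply \eqref{eq:cut} to $U$ and to $\R^2\setminus\overline U$, whose boundary lies in $\partial U$. Together with \eqref{eq:super}, this gives
\[
 \int_Uw_L-V_U(1)\le P(U)\le P(Q_L)-P(Q_L\setminus\overline U)\le\int_Uw_L+1+V_U(1).
\]
The tube contains a unit disk, so $V_U(1)>1$ and
\begin{equation}\label{eq:local}
 \Bigl|P(U)-\int_Uw_L\Bigr|\le2V_U(1).
\end{equation}
It is therefore enough to prove \eqref{eq:P-tube}. After a translation, $U\subset Q_d$ for some $d$. Apply \eqref{eq:local} to $z+U$ and average over $z\in Z=Q_{L-d}$. For each $x\in U$, the square $x+Z$ fills $Q_L$ up to area $2dL$. By \eqref{eq:density} and Lemma~\ref{lem:bulk},
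\[
 \frac1{|Z|}\int_Z\Bigl(\int_{z+U}w_L\Bigr)dz
 =\int_U\Bigl(\frac1{|Z|}\int_{x+Z}w_L\Bigr)dx\longrightarrow p|U|
 \qquad(L\to\infty).
\]
Since $P(z+U)$ and $V_{z+U}(1)$ do not depend on $z$, \eqref{eq:P-tube} follows.
\end{proof}

\subsection{Choosing the size of the window}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of \eqref{eq:main} are invariant under dilations and translations. We may thus assume that $|\Omega|=1$ and $\Omega\subset(0,\infty)^2$. Write $X=m^2/S_m(\Omega)$ and $\eta=\eta_m$. For $r\ge\sqrt m$,
\begin{equation}\label{eq:scaling}
 V_{r\Omega}(1)=r^2V_\Omega(1/r)\le\eta r^2,\qquad
 m-S_m(r\Omega)=m-\frac{m^2}{Xr^2}\le\frac X4r^2.
\end{equation}

The last inequality is an equality for $r^2=2m/X$, and this number exceeds $m$ by \eqref{eq:FK}. For this $r$, \eqref{eq:trivial} and \eqref{eq:P-tube} give $Xr^2/4\le P(r\Omega)\le(p+2\eta)r^2$. Hence $X\le4p+8\eta$.

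We claim that $X\ge4p-20\eta$. We may assume that $p>5\eta$. Put $r_0=\sqrt m$ and $r_1=\sqrt{m/(p-5\eta)}>r_0$. Choose $L$ so large that $r\Omega\subset Q_L$ for all $r\in[r_0,r_1]$, and use the packing fixed in $Q_L$. By \eqref{eq:window} and \eqref{eq:scaling},
\begin{equation}\label{eq:all-r}
 \int_{r\Omega}w_L-V_{r\Omega}(1)\ge(p-5\eta)r^2\qquad(r_0\le r\le r_1).
\end{equation}
So $M(r_1\Omega)\ge m$ by \eqref{eq:cut}, while $M(r_0\Omega)\le m/2$ by \eqref{eq:density}. The count $M(r\Omega)$ is continuous in $r$ by dominated convergence, since $\chi_{r\Omega}(x)=\min\{1,r\dist(x/r,\R^2\setminus\Omega)\}$. Hence $M(r\Omega)=m$ for some $r\in[r_0,r_1]$. For this $r$, \eqref{eq:all-r}, \eqref{eq:cut-m}, and \eqref{eq:scaling} give
\[
 (p-5\eta)r^2\le m-S_m(r\Omega)\le\frac X4r^2,
\]
which is the claim.

As $4p=1/c_*$, we have proved \eqref{eq:main}. If $\eta\le1/(40c_*)$, then $X\ge1/(2c_*)$, and $|\delta_m(\Omega)|=c_*X^{-1}|X-1/c_*|\le40c_*^2\eta$.
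\end{proof}

\section{Consequences for graph boundaries}\label{sec:rates}

\begin{definition}[Boundary classes]\label{def:charts}
Suppose that finitely many open rectangles cover $\partial\Omega$, and that within each of them $\partial\Omega$ is the graph of a function defined on one side of the rectangle. Let $\omega$ be a common modulus of continuity for these functions. The boundary is \emph{Lipschitz}, $C^{0,\alpha}$, or \emph{little} $C^{0,\alpha}$ if one can take $\omega(t)$ to be $O(t)$, $O(t^\alpha)$, or $o(t^\alpha)$, respectively, as $t\downarrow0$.
\end{definition}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
We argue as in \cite[Section~4]{Cen}. For small $t$, every disk of radius $t$ centered on $\partial\Omega$ lies in one rectangle. Its points are within vertical distance $t+\omega(t)$ of the graph there. Thus $V_\Omega(t)\le C_\Omega(t+\omega(t))$. In particular $|\partial\Omega|=0$, and Theorem~\ref{thm:main} gives the three rates.
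\end{proof}

Two remarks will be used for the examples. First, if $r^2|\Omega|=2c_*m$, then $p|r\Omega|=m/2$ and $S_m(r\Omega)=m/2+m\delta_m(\Omega)/(2c_*)$. So \eqref{eq:trivial} reads
\begin{equation}\label{eq:deficit}
 \delta_m(\Omega)\ge\frac{2c_*}m\bigl(p|r\Omega|-P(r\Omega)\bigr),\qquad r^2|\Omega|=2c_*m.
\end{equation}
Second, the unit neighborhood of a curve of length $l$ is covered by at most $l+1$ disks of radius $2$. Its area is therefore at most $4\pi(l+1)$.

\section{A linear deficit for the square and a smooth example}\label{sec:square}

In this section points are written $(x,y)$, and $C$ and all implied constants are absolute. For a reduced packing and a bounded open set $A$, take $\chi=(1-\dist(\cdot,A))_+$ in \eqref{eq:IMS}. Summing and using \eqref{eq:density}, we get
\begin{equation}\label{eq:caccioppoli}
 \sum_i\int_A|\nabla u_i|^2\le\bigl|\{\dist(\cdot,A)<1\}\bigr|.
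\end{equation}

\subsection{Points of small energy on an edge}
The first step below is the planar Alt--Caffarelli--Friedman computation \cite{ACF}, performed on half-circles. The extra decay caused by a boundary or a third phase is well known in multiphase problems; see \cite{BV,BoV}.

\begin{lemma}[Small energy at a positive frequency]\label{lem:quiet}
There are absolute constants $\varepsilon\in(0,1)$ and $\ell>0$ with the following property. For every reduced packing contained in $\{y>0\}$, every interval of length $\ell$ contains a point $x$ such that
\begin{equation}\label{eq:quiet}
 \sum_i\int_{B_\varepsilon(x,0)}\bigl(|\nabla u_i|^2+u_i^2\bigr)\le\frac p2\,\varepsilon^2.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Decay of the energy.} Fix $x$ and write $B_r=B_r(x,0)$. For a set $I$ of indices, let
\[
 f=\sum_{i\in I}u_i,\qquad E_I(x,r)=\int_{B_r}|\nabla f|^2=\sum_{i\in I}\int_{B_r}|\nabla u_i|^2.
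\]
For almost every $r$, the restriction of $f$ to $\partial B_r$ is in $H^1$ and vanishes on the lower half-circle. Let $\pi r\theta_I(r)$ be the total length of the arcs on which it is positive. Disjointness gives $\theta_I+\theta_{I^c}\le1$. The Dirichlet inequality on each arc yields
\[
 \int_{\partial B_r}f^2\le(\theta_Ir)^2\int_{\partial B_r}|\partial_{\rm tan}f|^2,
\]
where $\partial_{\rm tan}$ is the derivative in arc length. Integration in $r$ and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:wirtinger}
 \int_{B_r}f^2\le r^2E_I,\qquad
 \int_{\partial B_r}f\,\partial_rf\le\frac{\theta_Ir}2\,\partial_rE_I.
\end{equation}
Test the equation for $u_i$ with $u_i$ times radial cutoffs and sum over $I$. This gives $E_I\le\int_{\partial B_r}f\,\partial_rf+\int_{B_r}f^2$ for almost every $r$. Therefore, for almost every $r<1$ with $E_I>0$, we have $\theta_I>0$ and
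\[
 \partial_r\log E_I\ge\frac{2(1-r^2)}{\theta_Ir}.
\]
Integrate over $(\varepsilon,1)$, using $\theta_I^{-1}\ge1$ and $\theta_I^{-1}+\theta_{I^c}^{-1}\ge4$. Since $E_I(x,1)\le4\pi$ by \eqref{eq:caccioppoli}, we obtain
\begin{equation}\label{eq:decay}
 E_I(x,\varepsilon)\le e\,\varepsilon^2E_I(x,1),\qquad
 E_I(x,\varepsilon)E_{I^c}(x,\varepsilon)\le C\varepsilon^8.
\end{equation}
Each inequality is trivial when its left side vanishes.

\emph{No cell dominates a long interval.} Write $F_i(x)=E_{\{i\}}(x,\varepsilon)$ and $F=\sum_iF_i$. These functions are continuous. Averaging the second inequality in \eqref{eq:decay} over all sets $I$ gives $\sum_{i\ne j}F_iF_j\le4C\varepsilon^8$. Hence
\[
 F\cdot\bigl(F-\max_iF_i\bigr)\le F^2-\sum_iF_i^2\le4C\varepsilon^8.
\]
Fix $\varepsilon$ so small that $4C\varepsilon^8\le\frac12(p\varepsilon^2/4)^2$. Suppose that $F>p\varepsilon^2/4$ throughout an interval $J$ of length $\ell$. Then $\max_iF_i>F/2$ on $J$. The disjoint open sets $\{F_i>F/2\}$ thus cover $J$, so one of them contains $J$. For that index, \eqref{eq:decay} and Fubini's theorem give
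\[
 \frac{p\varepsilon^2\ell}8\le\int_JF_i\le e\,\varepsilon^2\int_\R E_{\{i\}}(x,1)\,dx\le2e\,\varepsilon^2\lambda_i\le2e\,\varepsilon^2.
\]
This is false for $\ell=44/p$. So $F(x)\le p\varepsilon^2/4$ at some $x\in J$, and the first inequality in \eqref{eq:wirtinger} gives \eqref{eq:quiet}.
\end{proof}

\subsection{Deforming the square into a smaller tile}
\begin{proposition}[Linear deficit]\label{prop:deficit}
There is $\sigma>0$ such that $P(Q_R)\le pR^2-\sigma R$ for all $R\ge\ell+2$.
\end{proposition}
\begin{proof}
Take any reduced packing in $Q_R$, and let $N=\lfloor R/(\ell+2)\rfloor$. By Lemma~\ref{lem:quiet}, the strip $0<x<R$ contains $N$ disjoint disks $B_\varepsilon(x_k,0)$ satisfying \eqref{eq:quiet}. Put
\[
 \phi(x,y)=\sum_{k=1}^N\bigl(\varepsilon-|(x-x_k,y)|\bigr)_+.
\]
Let $\beta$ be the $R$-periodic function equal to $\phi(\cdot,0)$ on $[0,R]$. Its mean is $\bar\beta=N\varepsilon^2/R$. For $0<s<R$ and $0<h\le1/4$, define on $Q_R$
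\[
 \xi_s(x,y)=\phi(x,y)+\bigl(\beta(x-s)-\bar\beta\bigr)(y-R+1)_+,\qquad
 \Phi_s(x,y)=\bigl(x,\,y+h\xi_s(x,y)\bigr).
\]
We have $|\nabla\xi_s|\le2$, and $\xi_s$ vanishes outside the union $\Sigma$ of the two strips of unit width along the bottom and top edges. So $\Phi_s$ is a bi-Lipschitz map of $Q_R$ onto
\[
 T_s=\{0<x<R,\ h\beta(x)<y<h\beta(x-s)+R-h\bar\beta\}.
\]

\emph{The area gained.} The upper graph is the lower graph translated by $v=(s,R-h\bar\beta)$. Hence the translates of $T_s$ by the lattice $\mathbb Z(R,0)+\mathbb Zv$ tile the plane. As $L\to\infty$, the square $Q_L$ contains $(1+o(1))L^2/|T_s|$ of them. By \eqref{eq:super} and Lemma~\ref{lem:bulk},
\begin{equation}\label{eq:polya}
 P(T_s)\le p|T_s|=pR^2-phN\varepsilon^2.
\end{equation}

\emph{The cost of the deformation.} Write $u=u_i$, $\xi=\xi_s$, and $J=1+h\xi_y\ge1/2$, where the subscripts $x,y$ denote derivatives. The Rayleigh quotient of $u\circ\Phi_s^{-1}$ is
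\[
 \frac{\int\bigl[Ju_x^2-2h\xi_xu_xu_y+(1+h^2\xi_x^2)J^{-1}u_y^2\bigr]}{\int Ju^2}
 =\lambda_i+h\int\tau_i\cdot\nabla\xi+O(h^2b_i),
\]
where
\[
 \tau_i=\bigl(-2u_xu_y,\ u_x^2-u_y^2-\lambda_iu^2\bigr),\qquad
 b_i=\int_\Sigma\bigl(|\nabla u|^2+u^2\bigr).
\]
Indeed, the numerator minus $\lambda_i$ times the denominator is $h\int\tau_i\cdot\nabla\xi+O(h^2b_i)$, the denominator is $1+O(h)$, and $|\tau_i|\le|\nabla u|^2+u^2$. By \eqref{eq:density} and \eqref{eq:caccioppoli}, $\sum_ib_i\le CR$.

The mean of $\nabla\xi_s$ over $s\in(0,R)$ is $\nabla\phi$. This vector has length at most one and vanishes outside the $N$ disks. By \eqref{eq:quiet}, some $s$ therefore satisfies
\[
 \sum_i\int\tau_i\cdot\nabla\xi_s\le\sum_i\int\tau_i\cdot\nabla\phi\le\frac p2N\varepsilon^2.
\]
The sets $\Phi_s(D_i)$ form a packing in $T_s$. Using \eqref{eq:polya}, we conclude that
\[
 \sum_i(1-\lambda_i)\le P(T_s)+\frac p2hN\varepsilon^2+Ch^2R
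 \le pR^2-\frac p2hN\varepsilon^2+Ch^2R.
\]
Since $N\ge R/(2\ell+4)$, a sufficiently small absolute value of $h$ proves the proposition.
\end{proof}

\subsection{Rounding the corners}
\begin{proof}[Proof of Theorem~\ref{thm:square}]
The upper bounds are in Corollary~\ref{cor:rates}. The lower bound for $Q$ follows from Proposition~\ref{prop:deficit} and \eqref{eq:deficit}.

For the smooth example we compare with the complement, as in \cite[Lemma~6.5]{Cen}. Fix $0<t<\min\{1/4,\sigma/(256\pi)\}$. Let $\Omega\subset Q$ be a convex $C^\infty$ domain that agrees with $Q$ outside the four corner squares of side $t$. The boundary of $K=Q\setminus\overline\Omega$ consists of four curves, each of length at most $4t$. Thus $V_{RK}(1)\le16\pi(4tR+1)$. For $R\ge\ell+2$, \eqref{eq:super}, Proposition~\ref{prop:deficit}, and \eqref{eq:P-tube} give
\[
 P(R\Omega)\le P(Q_R)-P(RK)\le p|R\Omega|-\frac\sigma2R+32\pi.
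\]
Now apply \eqref{eq:deficit} again.
\end{proof}

\section{Optimality for H\"older and little H\"older boundaries}\label{sec:holder}

Let $W$ and $A$ be nonempty bounded open sets with $|\partial A|=0$. Adding \eqref{eq:cut} for $U=A$ and $U=\R^2\setminus\overline A$ gives an approximate converse of \eqref{eq:super}:
\begin{equation}\label{eq:sub}
 P(W)\le P(A)+P(W\setminus\overline A)+2V_A(1).
\end{equation}
We use it to discard channels that are too narrow to contribute to $P$.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
\emph{The domain.} Let $\gamma_j=1$ in case (a) and $\gamma_j=1/j$ in case (b). We will choose positive integers $n_j$ such that, with $h_j=\gamma_jn_j^{-\alpha}$,
\begin{equation}\label{eq:lacunary}
 h_1\le1/2,\qquad h_{j+1}\le h_j/3,\qquad n_{j+1}\ge2n_j.
\end{equation}
Set
\[
 f_j(x)=h_j\sin^2(2\pi n_jx)\,\mathbf1_{[1,2]}(x),\qquad f=\sum_jf_j,\qquad
 \Omega=\{0<x<3,\ f(x)<y<1\}.
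\]
Then $f$ is continuous, $0\le f\le3/4$, and $2\le|\Omega|\le3$. So $\Omega$ is a Jordan domain and is the interior of its closure. Near its four corners it coincides with a rectangle, so it has one-sided charts with the regularity of $f$.

For $t=|x-x'|$, split the sum below at $n_j=1/t$. Both parts are dominated by geometric series, and
\[
 \sum_{j\ge k}|f_j(x)-f_j(x')|\le\gamma_k\sum_jn_j^{-\alpha}\min\{1,2\pi n_jt\}\le C_\alpha\gamma_kt^\alpha.
\]
Thus $f$ is $C^{0,\alpha}$. Its partial sums are Lipschitz, so $f$ is little $C^{0,\alpha}$ when $\gamma_k\to0$.

\emph{The deficit at one scale.} Let $g_j=\sum_{k<j}f_k$, and consider the open set
\[
 A_j=\{0<x<3,\ g_j(x)+h_j\mathbf1_{[1,2]}(x)<y<1\}.
\]
Its boundary is a curve whose length is bounded in terms of $g_j$. Hence $4V_{rA_j}(1)\le K_jr$ for $r\ge1$, where $K_j$ depends only on $n_1,\dots,n_{j-1}$. By \eqref{eq:lacunary},
\[
 |\Omega|-|A_j|=h_j-\frac12\sum_{k\ge j}h_k\ge\frac{h_j}4.
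\]
The set $\Omega\setminus\overline{A_j}$ lies over $[1,2]$. It misses the vertical lines on which $f_j=h_j$, because $f\ge g_j+h_j$ there. Each of its components therefore lies in a strip of width $1/(2n_j)$. For $r\le2\pi n_j$, every nonempty open subset of $r(\Omega\setminus\overline{A_j})$ has $\lambda_1\ge1$, and so $P(r(\Omega\setminus\overline{A_j}))=0$. By \eqref{eq:sub} and \eqref{eq:P-tube},
\[
 P(r\Omega)\le p|r\Omega|-\frac p4h_jr^2+K_jr\qquad(1\le r\le2\pi n_j).
\]
Take $m_j=n_j^2$ and $r^2=2c_*m_j/|\Omega|$. The bounds on $c_*$ and $|\Omega|$ imply $n_j\le r\le2\pi n_j$, and \eqref{eq:deficit} yields
\[
 \delta_{m_j}(\Omega)\ge\frac{h_j}8-\frac{4\pi c_*K_j}{n_j}.
\]

\emph{The choice of scales.} Since $\alpha<1$, we can choose the $n_j$ successively so large that \eqref{eq:lacunary} holds and $4\pi c_*K_j/n_j\le h_j/16$. In case (b), we also require $\varepsilon_{m_j}\le j^{-2}$. Then
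\[
 m_j^{\alpha/2}\delta_{m_j}(\Omega)\ge\gamma_j/16\qquad\text{for every }j.
\]
Together with Corollary~\ref{cor:rates}, this proves (a). In case (b) it gives $\varepsilon_{m_j}^{-1}m_j^{\alpha/2}\delta_{m_j}(\Omega)\ge j/16$.
\end{proof}

\subsection{Further questions}
Cen asks whether $\sqrt m\,\delta_m(\Omega)$ is bounded below by a positive constant on every smooth domain, and whether it converges. We do not settle either question. Lemma~\ref{lem:quiet} requires no optimality of the packing, but \eqref{eq:polya} relies on tiling, and we know no substitute for it on the disk.

\end{document}
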